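\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ly}{\mathfrak{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Finite-Max at the Finite-Sum Rate: An Anchored Barrier Method for Decentralized Nonconvex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ agents on a connected graph who minimize the largest of their smooth, possibly nonconvex functions.
Luo, Wang and Liu recently found an $\eps$-stationary point of this problem in $O(\eps^{-3})$ iterations.
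We lower the exponent to $2$, under the same assumptions and for the same stationarity measure.
Our method needs $O(\eps^{-2})$ gradients per agent and $O(D\eps^{-2}\log n)$ rounds of neighbor communication, where $D$ is the diameter and each message is one vector.
A gossip implementation needs $\widetilde O(\chi^{1/2}\eps^{-2})$ rounds, where $\chi$ is the inverse spectral gap.
The method uses a barrier whose Hessian has small total variation, so that the agents can learn a common preconditioner at constant amortized cost.
We also prove an $\Omega(D\eps^{-2})$ lower bound for zero-respecting methods on every graph.
A second method attains it up to an absolute constant when $\eps$ is small and the dimension is at least $n$.
\end{abstract}

\section{Introduction}

A network that serves heterogeneous agents is often required to work well for each of them, and not only on average \cite{mohri}.
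This requirement leads to the finite-max model
\begin{equation}\label{opt:max}
\min_{x\in\R^m}\Big\{\Phi(x):=\max_{1\le i\le n}f_i(x)\Big\},
\end{equation}
in which agent $i$ knows only the smooth function $f_i$ and talks only to its neighbors.
Equivalently, one solves
\begin{equation}\label{opt:simplex}
\min_{x\in\R^m}\max_{y\in\Delta_n}\sum_{i=1}^n y_if_i(x),
\end{equation}
where $\Delta_n$ is the probability simplex.
For the average of the $f_i$, the number of communication rounds needed to reach accuracy $\eps$ is of order $\eps^{-2}$ \cite{lu}.
This paper asks whether the maximum is more expensive.

\subsection{Related works}

Decentralized methods for convex instances of \eqref{opt:max} go back to \cite{srivastava}, and distributionally robust learning over graphs is studied in \cite{issaid,bai}.
The closest work is that of Luo, Wang and Liu \cite{source}.
Their APDGT method applies gradient tracking to a quadratic smoothing of \eqref{opt:simplex}.
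It finds an $\eps$-stationary point in $O(\eps^{-3})$ iterations, and the accumulation points of its averaged iterates are Clarke-stationary.
Each iteration uses one local gradient and a constant number of neighbor exchanges.

In centralized nonconvex-concave minimax optimization, game stationarity costs $\widetilde O(\eps^{-5/2})$ gradients \cite{lin}, and the exponent $5/2$ is optimal for that class \cite{zxs}.
For finite maxima, Zhang et al.\ \cite{zhang} obtain $O(\eps^{-2})$ under strict complementarity.
Prox-linear methods \cite{drus,theku} need only $O(\eps^{-2})$ Jacobians.
Run over a network of diameter $D$ by flooding each Jacobian, they take $O((n+D)\eps^{-2})$ rounds, which is linear in the number of agents.

Our linear solver follows Dunagan and Harvey \cite{dh}: an iteration either contracts the residual or improves the preconditioner, as measured by their eccentricity potential.
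Vladu \cite{vladu} carries such a preconditioner along the central path of an interior point method, and a related progress-or-learn principle is used for matrix games in \cite{kos}.
Lazy updates of barrier weights go back to Karmarkar \cite{karmarkar}.
The majorization in \eqref{eq:barrier} below is the one used in iteratively reweighted least squares.

\subsection{Contributions}

Let $L$ be the smoothness constant, $\Delta$ the initial gap, and $G$ a gradient bound on a sublevel set.

We first construct an anchored barrier, in which each agent keeps its weight frozen until that weight is wrong by a constant factor.
Resetting a weight then lowers the barrier in proportion to the \emph{absolute} change of the weight.
This bounds the total variation of the weights by $O(\Delta)$, which in turn bounds the cost of maintaining a preconditioner.

The resulting deterministic method reaches an $\eps$-stationary point with
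\[
O\big(L\Delta\eps^{-2}\big)\ \text{gradients per agent}
\quad\text{and}\quad
O\big((L+G\log n)\Delta\eps^{-2}\big)\ \text{network sums},
\]
where the hidden constants are absolute (Theorem~\ref{thm:main}).
A sum costs $2D$ rounds on a spanning tree, or $\widetilde O(\chi^{1/2})$ rounds by gossip.
Neither strict complementarity nor an error bound is assumed, and the asymptotic guarantees of \cite{source} hold for the outputs (Theorem~\ref{thm:global}).
The price is an $m\times m$ matrix stored at each agent.

Finally, we show that zero-respecting methods need $\Omega(L\Delta\eps^{-2})$ gradients and $\Omega(DL\Delta\eps^{-2})$ rounds on every graph (Theorem~\ref{thm:lower}).
When $n\le m$ and $\eps\le L/n^3$, a second method attains both bounds up to absolute constants, with no assumption on gradient norms or level sets (Theorem~\ref{thm:small}).

\subsection{Organization}

Section~\ref{sec:model} introduces the barrier and relates it to stationarity.
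Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:conv} analyzes it.
Section~\ref{sec:opt} treats optimality, and Section~\ref{sec:concl} states what remains open.

\section{Model analysis}\label{sec:model}

\subsection{Blanket assumptions}

Norms are Euclidean, and $\|v\|_A^2:=\ip{v}{Av}$ for $A\succ0$.
We take $n\ge2$ and use the hypotheses of \cite{source}.

\begin{assumption}\label{as:smooth}
(i) Each $\nabla f_i$ is $L$-Lipschitz on $\R^m$.
(ii) The sublevel sets of $\Phi$ are bounded.
\end{assumption}

Fix an initial point $x_0$ and a number $\Delta\ge\Phi(x_0)-\inf\Phi$.
The set $\cQ:=\{x:\Phi(x)\le\Phi(x_0)+\Delta\}$ is compact, so there is $G$ with $\|\nabla f_i\|\le G$ on $\cQ$ for all $i$.
Let $0<\eps\le\min\{L,G,\Delta\}$.
Our parameters, whose numerical constants we have not optimized, are
\begin{equation}\label{eq:param}
p:=\lceil\log_2n\rceil+1,\quad \ell:=100(L+pG),\quad \eta:=\frac{\eps^2}{\ell},\quad \theta:=10^{-4}\eta,\quad R:=\frac{\eps}{1000L}.
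\end{equation}
Note that $p\ge2$, $\sqrt{\ell\theta}=\eps/100$ and $\eta\le\eps/(100p)$.

\subsection{Anchored barrier function}

A \emph{state} consists of a linearization point $\bar x$, an iterate $x$, a level $\nu$, and anchors $a_1,\dots,a_n>0$.
Agent $i$ forms its gradient and its slack,
\[
g_i:=\nabla f_i(\bar x),\qquad s_i:=\nu-f_i(\bar x)-\ip{g_i}{x-\bar x}.
\]
The state is \emph{regular} if $\bar x\in\cQ$, $\|x-\bar x\|\le R$, and $|s_i-a_i|\le a_i/(10p)$ for all $i$.
Since $LR^2/2\le\eps/100$,
\begin{equation}\label{eq:lin}
|\nu-s_i-f_i(x)|\le\eps/100\qquad\text{whenever }\|x-\bar x\|\le R.
\end{equation}

For $s>0$, let $\psi(s):=\eta\,(\eps/(4s))^p$.
The weight of agent $i$ is $w_i:=\psi(a_i)$, and its anchored barrier is the decreasing function
\begin{equation}\label{eq:barrier}
b_i(s):=\frac12\Big(w_i+\frac{\psi(s)^2}{w_i}\Big)=\psi(s)+\frac{(\psi(s)-w_i)^2}{2w_i}.
\end{equation}
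We define the local scalars
\[
\lambda_i:=\frac{pw_i}{a_i},\qquad y_i:=-b_i'(s_i)=\lambda_i\Big(\frac{a_i}{s_i}\Big)^{2p+1},\qquad k_i:=\frac{10p\lambda_i}{a_i},
\]
and the global quantities
\[
\Ly:=\nu+\sum_ib_i(s_i),\qquad Y:=\sum_iy_i,\qquad g:=\sum_iy_ig_i,\qquad H:=\ell I+\sum_ik_ig_ig_i^\top.
\]
The set $\cT:=\{i:a_i\ge\eps/2\}$ collects the agents that are far from the level.
Because $2^p\ge2n$,
\begin{equation}\label{eq:tail}
\sum_{i\in\cT}w_i\le\frac\eta2,\qquad \sum_{i\in\cT}\lambda_i\le\frac{p\eta}{\eps}\le\frac{\eps}{100G}.
\end{equation}

The next lemma describes small moves of the slacks and the effect of resetting an anchor.

\begin{lemma}\label{lem:barrier}
\begin{enumerate}[(i)]
\item At a regular state, $\frac34\lambda_i\le y_i\le\frac43\lambda_i$.
\item At a regular state, suppose $\sum_ik_i\zeta_i^2\le16\theta$ and $\max_i|\zeta_i|\le\eps/(160p)$. Then $|\zeta_i|\le a_i/(40p)$, $s_i-\zeta_i>0$, and
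\[
b_i(s_i-\zeta_i)\le b_i(s_i)+y_i\zeta_i+\tfrac14k_i\zeta_i^2.
\]
The hypotheses hold for $\zeta_i=\ip{g_i}{d}$ whenever $\|d\|_H^2\le16\theta$.
\item If $s_i>0$ and $|s_i-a_i|>a_i/(10p)$, then the reset $a_i\leftarrow s_i$ lowers $\Ly$ by at least $|\psi(s_i)-w_i|/22$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Bernoulli's inequality and $(2p+1)/(10p)\le1/4$.

In (ii), the bound on $|\zeta_i|$ is immediate if $a_i\ge\eps/4$.
Otherwise $w_i\ge\eta$, so $10\eta(p\zeta_i/a_i)^2\le k_i\zeta_i^2\le16\theta$, which gives the same bound.
Every $s$ between $s_i$ and $s_i-\zeta_i$ therefore satisfies $s\ge a_i(1-1/(8p))$.
By Bernoulli's inequality,
\[
b_i''(s)=\frac{2p+1}{10p}\,k_i\Big(\frac{a_i}{s}\Big)^{2p+2}\le\frac{k_i}{4}\cdot\frac85\le\frac{k_i}2,
\]
and Taylor's formula applies.
If $\|d\|_H^2\le16\theta$, then $|\ip{g_i}{d}|\le4G\sqrt{\theta/\ell}\le\eps/(2500p)$, which proves the last claim.

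In (iii), the ratio $\psi(s_i)/w_i=(a_i/s_i)^p$ lies outside $(1/1.1,\,1.1)$.
Hence $|\psi(s_i)-w_i|\ge w_i/11$.
The reset removes the last term of \eqref{eq:barrier}, and the claim follows.
\end{proof}

\subsection{Stationarity measure}

\begin{definition}[\cite{source}]
A point $x$ is $\eps$-stationary if there is $y\in\Delta_n$ such that $\|\sum_iy_i\nabla f_i(x)\|\le\eps$ and $\Phi(x)-f_i(x)\le\eps$ whenever $y_i>0$.
We call $y$ a certificate.
For $\eps=0$ this is Clarke stationarity.
\end{definition}

A short approximate solution of $Hd=-g$ produces a certificate.

\begin{lemma}\label{lem:cert}
At a regular state with $Y\ge0.49$, suppose $\|d\|_H^2\le16\theta$ and $\|g+Hd\|\le2\sqrt{\ell\theta}$.
Put $\hat y_i:=y_i+k_i\ip{g_i}{d}$.
Then $x$ is $\eps$-stationary, and normalizing $(\hat y_i)_{i\notin\cT}$, with zeros on $\cT$, gives a certificate.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:barrier} gives $|k_i\ip{g_i}{d}|\le\lambda_i/4$, and hence $\frac23y_i\le\hat y_i\le2\lambda_i$.
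Moreover,
\[
\Big\|\sum_i\hat y_ig_i\Big\|=\|g+Hd-\ell d\|\le6\sqrt{\ell\theta}=0.06\,\eps.
\]
By \eqref{eq:tail}, $\sum_{i\in\cT}\hat y_i\le\eps/(50G)\le0.02$.
Thus $\sum_{i\notin\cT}\hat y_i\ge0.3$ and $\|\sum_{i\notin\cT}\hat y_ig_i\|\le0.08\,\eps$.
The normalized combination of the gradients at $x$ has norm at most $0.27\,\eps+LR\le\eps$.
Finally, for $i\notin\cT$, \eqref{eq:lin} and the positivity of the slacks give $\Phi(x)-f_i(x)\le s_i+\eps/50\le\eps$.
\end{proof}

\section{Algorithm design}\label{sec:alg}

\subsection{Network setting}

\begin{assumption}\label{as:graph}
The graph is undirected and connected, with diameter $D$.
It carries a symmetric doubly stochastic mixing matrix $W$ with $\rho_W:=\|W-\mathbf 1\mathbf 1^\top/n\|_2<1$.
We write $\chi:=1/(1-\rho_W)$.
\end{assumption}

In one \emph{round}, each agent may send $m+1$ numbers to each neighbor.
Given local vectors $z_i\in\R^{m+1}$, a \emph{network sum of accuracy $\xi$} gives all agents the \emph{same} vector, within distance $\xi$ of $\sum_iz_i$.

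\begin{lemma}\label{lem:sum}
\begin{enumerate}[(i)]
\item After a one-time setup of $O(D)$ rounds, an exact network sum takes $2D$ rounds.
\item If $\|z_i\|\le Z$ for a known $Z\ge1$, then a network sum of accuracy $\xi\in(0,1]$ takes $O(\chi^{1/2}\log(nmZ/\xi))$ multiplications by $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), build a breadth-first spanning tree; its diameter is at most $2D$.
In each round, agent $i$ sends to each tree neighbor the sum of $z_i$ and the latest messages from its other tree neighbors.
After $2D$ rounds, $z_i$ plus the latest incoming messages equals the total.

For (ii), each agent rounds $z_i$ to the lattice $\gamma\mathbb Z^{m+1}$, where $\gamma:=\xi/(n\sqrt{m+1})$.
The total of the rounded vectors is a lattice point within $\xi$ of $\sum_iz_i$.
The agents average the rounded vectors by Chebyshev gossip, as in \cite{scaman}.
This applies the degree-$t$ polynomial $P_t(s)=T_t(s/\rho_W)/T_t(1/\rho_W)$, for which $\|P_t(W)-\mathbf 1\mathbf 1^\top/n\|_2\le2e^{-t/(2\sqrt\chi)}$.
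(If $\rho_W=0$, one multiplication is exact.)
For $t$ of the stated order, $n$ times each local estimate is at distance less than $\gamma/2$ from the lattice total.
A second rounding recovers that total at every agent.
\end{proof}

\subsection{Algorithmic framework}

Set $K:=\lceil10^7\ell\Delta\eps^{-2}\rceil$ and fix $0\le\xi\le10^{-4}/K$.
The agents sum either $(y_i,\,y_ig_i/\sqrt{\ell\theta})$ or, for a common vector $v\ne0$, the vectors $k_i\ip{g_i}{v}g_i/(\ell\|v\|)$.
They thereby obtain common values $\tilde Y,\tilde g$ or $h$ with
\begin{equation}\label{eq:err}
|\tilde Y-Y|\le\xi,\qquad \|\tilde g-g\|\le\xi\sqrt{\ell\theta},\qquad \|h-Hv\|\le\xi\ell\|v\|.
\end{equation}
All agents thus hold identical copies of $x$, $\bar x$, $\nu$ and a preconditioner $Q$, while $a_i$ and $g_i$ stay local.
The value $\Phi(x_0)$ is found once, by exchanging running maxima for $D$ rounds.

\medskip
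\noindent\textbf{Algorithm 1 (Anchored barrier method).}
Set $x=\bar x=x_0$, $\nu=\Phi(x_0)+\eps/2$, $a_i=s_i$ and $Q=I/\ell$.
Repeat the following \emph{pass}.
\begin{enumerate}
\item Obtain $\tilde Y$ and $\tilde g$.
\item If $\tilde Y\notin[1/2,2]$, take the \emph{level step} $\nu\leftarrow\nu+\theta/(\tilde Y-1)$ and go to line 5.
\item Call Algorithm 2 to get $d$. If it reports \textsc{stop}, output $x$ and the local weights of Lemma~\ref{lem:cert}. Otherwise take the \emph{primal step} $x\leftarrow x+u$, where $u:=\theta d/|\ip{\tilde g}{d}|$.
\item If $\|x-\bar x\|>R$, \emph{relinearize}: set $\nu\leftarrow\nu+\frac L2\|x-\bar x\|^2$, then $\bar x\leftarrow x$, and evaluate $f_i(\bar x)$ and $\nabla f_i(\bar x)$.
\item Each agent with $|s_i-a_i|>a_i/(10p)$ \emph{resets} $a_i\leftarrow s_i$.
\end{enumerate}

\noindent\textbf{Algorithm 2 (Inner solver).}
Set $d=0$, $r=\tilde g$, $q=0$ and $j=0$.
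The matrix $Q$ is kept from one call to the next.
Repeat the following.
\begin{enumerate}
\item If $\|r\|\le\sqrt{\ell\theta}$, return $d$ and report \textsc{stop}. Otherwise set $v=Qr$ and obtain $h$.
\item If $\|h-r\|_Q>\frac12\|r\|_Q$, \emph{update}
\[
Q\leftarrow Q-\frac{Q(hh^\top-rr^\top)Q}{10\,\|h+r\|_Q\|h-r\|_Q}
\]
and go to line 1.
\item Otherwise \emph{accept}: set $q\leftarrow q-\ip rv+\frac12\ip hv$, $d\leftarrow d-v$, $r\leftarrow r-h$ and $j\leftarrow j+1$. If $q\le-(2-2^{-j})\theta$, return $d$ and report \textsc{descent}.
\end{enumerate}

The moving threshold in the last line prevents a call from spending many iterations on a negligible gain.

\section{Convergence analysis}\label{sec:conv}

Assumptions~\ref{as:smooth} and~\ref{as:graph} are in force throughout this section.
We follow the algorithm until it stops or has used $K$ sums, and we show that it stops first.
Up to any given moment, let $N$ be the number of level and primal steps, $U$ the number of updates of $Q$, and $V$ the total absolute change of the weights $w_i$ over all resets.

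\subsection{Inner iterations}

For $H,Q\succ0$, define
\[
\Psi(H,Q):=2\log\det\frac{I+QH}{2}-\log\det(QH).
\]
This is twice the logarithm of the eccentricity of \cite{dh}.
It is nonnegative because $(1+t)^2\ge4t$, and $\Psi(\ell I,I/\ell)=0$.
Along a path of matrices $H$, with $Q$ fixed,
\begin{equation}\label{eq:dpsi}
\dot\Psi=\tr(A\dot H),\qquad A:=2(Q^{-1}+H)^{-1}-H^{-1},\qquad -H^{-1}\preceq A\preceq H^{-1}.
\end{equation}
In particular, $|\ip{z}{Az'}|\le\|z\|_{H^{-1}}\|z'\|_{H^{-1}}$ for every $Q$.

\begin{lemma}\label{lem:update}
An update $Q\to Q^+$ is well defined and satisfies $0.9Q\preceq Q^+\preceq1.1Q$ and $\Psi(H,Q^+)\le\Psi(H,Q)-1/200$.
\end{lemma}

\begin{proof}
Write $h=Hv+e$ and set $E:=(ev^\top+ve^\top)/\|v\|^2-\ip ev\,vv^\top/\|v\|^4$.
Then $E$ is symmetric, $Ev=e$, and the nuclear norm of $E$ is at most $3\xi\ell$.
The segment from $H$ to $H':=H+E$ stays above $\ell I/2$.
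By \eqref{eq:dpsi}, replacing $H$ by $H'$ changes $\Psi$ by at most $6\xi$, whatever the second argument.
It thus suffices to prove a decrease of $1/100$ for $H'$.

Let $S:=Q^{1/2}H'Q^{1/2}$, $z:=Q^{1/2}r$ and $z_\pm:=(S\pm I)z=Q^{1/2}(h\pm r)$.
We have $z_+\ne0$, and the test in line 2 says $\|z_-\|>\|z\|/2$.
Hence $\|z_+\|\le\|z_-\|+2\|z\|<5\|z_-\|$.
The update reads
\[
Q^+=Q^{1/2}\Big(I-\frac{C}{10}\Big)Q^{1/2},\qquad C:=\frac{z_+z_-^\top+z_-z_+^\top}{2\|z_+\|\|z_-\|},\qquad\|C\|_F\le1,
\]
which gives the first claim.
With $B:=S(I+S)^{-1}$,
\begin{align*}
\Psi(H',Q^+)-\Psi(H',Q)&=2\log\det\big(I-\tfrac1{10}B^{1/2}CB^{1/2}\big)-\log\det\big(I-\tfrac1{10}C\big)\\
&\le-\tfrac1{10}\tr\big(C(2B-I)\big)+\tfrac1{100}.
\end{align*}
Here we used $-t-t^2\le\log(1-t)\le-t$ for $|t|\le1/10$.
Since $(2B-I)z_+=z_-$, the trace equals $\|z_-\|/\|z_+\|>1/5$.
\end{proof}

We next bound the number of accepted iterations and describe the output of a call.

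\begin{lemma}\label{lem:inner}
Consider a call of Algorithm 2 with $M$ accepted iterations and $U'$ updates.
\begin{enumerate}[(i)]
\item In all cases, $M\le3+U$.
\item If it reports \textsc{descent}, then $M\le5+U'$, $\ip{\tilde g}{u}=-\theta$ and $\|u\|_H^2\le2\theta$.
\item If it reports \textsc{stop}, then $\|d\|_H^2\le16\theta$ and $\|g+Hd\|\le2\sqrt{\ell\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_j$, $h_j$ and $\tau_j:=\|r\|_Q^2$ be the values at the start of the $j$-th acceptance.
The acceptance test gives $\ip{h_j}{v_j}\in[\tau_j/2,\,3\tau_j/2]$.
So the $j$-th acceptance lowers $q$ by an amount in $[\tau_j/4,\,3\tau_j/4]$.
It also divides $\|r\|_Q^2$ by at least $4$, while an update multiplies this quantity by at most $1.1$.

Suppose $M\ge2$.
The first acceptance did not end the call, so $\tau_1<6\theta$ and
\[
\tau_M\le6\theta\cdot4^{1-M}\cdot1.1^{U'}.
\]
Since $Q\succeq0.9^UI/\ell$ and $\|r\|^2>\ell\theta$, we also have $\tau_M\ge0.9^U\theta$.
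This proves (i).
If the call reports \textsc{descent}, its last acceptance lowers $q$ by at least $2^{-M}\theta$.
Then $2^M\le24\cdot1.1^{U'}$, so $M\le5+U'$.

We now account for the errors $e_j:=h_j-Hv_j$.
From $\ell\|v_j\|^2\le\ip{v_j}{Hv_j}\le\frac32\tau_j+\xi\ell\|v_j\|^2$ we get $\ell\|v_j\|^2\le2\tau_j$.
As $\sum_j\tau_j\le4|q|$ and $M\le K$, it follows that $\ell(\sum_j\|v_j\|)^2\le8K|q|$.
Let $q^\circ:=\ip{\tilde g}{d}+\frac12\|d\|_H^2$ and $r^\circ:=\tilde g+Hd=r+\sum_je_j$.
The $j$-th increments of $q^\circ$ and $q$ differ by at most $\|v_j\|\sum_{j'\le j}\|e_{j'}\|$.
Therefore
\[
|q^\circ-q|\le8\xi K|q|\le10^{-3}|q|,\qquad\|r^\circ-r\|\le\xi\sqrt{8K\ell|q|}.
\]
In case (ii), $q\le-\frac32\theta$, and so $q^\circ\le-\theta$.
Hence $-\ip{\tilde g}{d}\ge\max\{\theta,\frac12\|d\|_H^2\}$, which gives both claims on $u$.

In case (iii), $|q|\le2\theta$, so $q^\circ\ge-2.01\,\theta$ and $\|r^\circ\|\le1.01\sqrt{\ell\theta}$.
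Then
\[
\tfrac12\|d\|_H^2=\ip{r^\circ}{d}-q^\circ\le1.01\sqrt\theta\,\|d\|_H+2.01\,\theta,
\]
so $\|d\|_H\le4\sqrt\theta$.
The bound on $g+Hd$ follows from \eqref{eq:err}.
\end{proof}

\subsection{Lyapunov argument and boundedness of iterates}

The function $\Ly$ pays both for the steps and for the changes of the weights.

\begin{lemma}\label{lem:lyap}
Every pass starts at a regular state, and at that moment
\begin{equation}\label{eq:lyap}
\Phi(x)+\frac{N\theta}4+\frac V{22}+\frac12\sum_iw_i\le\Phi(x_0)+\eps.
\end{equation}
Consequently $x\in\cQ$, $N\le8\Delta/\theta$, $V\le44\Delta$ and $w_i\le4\Delta$.
There are at most $1.2\cdot10^6L\Delta\eps^{-2}$ relinearizations.
\end{lemma}

\begin{proof}
The initial state is regular, and \eqref{eq:tail} gives $\Ly\le\Phi(x_0)+0.51\,\eps$.
We argue by induction and examine each operation of a pass that starts at a regular state.

\emph{Level step.}
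Let $\kappa:=\theta/(\tilde Y-1)$ and $\bar Y:=\max\{1,\tilde Y\}$, so that $|\kappa|\le2\theta/\bar Y$.
By Lemma~\ref{lem:barrier}(i), $\sum_i\lambda_i\le\frac32\bar Y$.
If $a_i\le\eps/4$, then $p/a_i=\lambda_i/w_i\le\lambda_i/\eta$.
Otherwise $p/a_i\le4p/\eps\le1/\eta$.
Hence $\sum_ik_i\le23\bar Y^2/\eta$ and $\kappa^2\sum_ik_i\le\theta/100$.
Lemma~\ref{lem:barrier}(ii) applies with $\zeta_i=-\kappa$.
The slacks stay positive, and $\Ly$ changes by at most
\[
\kappa(1-Y)+\theta/400\le-\theta+2\xi\theta+\theta/400\le-0.4\,\theta.
\]

\emph{Primal step.}
By Lemma~\ref{lem:inner}(ii), $\|u\|\le\sqrt{2\theta/\ell}\le R$, and Lemma~\ref{lem:barrier}(ii) applies with $\zeta_i=\ip{g_i}{u}$.
The slacks stay positive, and $\Ly$ changes by at most
\[
\ip gu+\tfrac14\|u\|_H^2\le-\theta+\sqrt2\,\xi\theta+\theta/2\le-0.4\,\theta.
\]

\emph{Relinearization.}
By $L$-smoothness no slack decreases, so $\Ly$ grows by at most $\frac L2\|x-\bar x\|^2$.
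Suppose $N'$ primal steps were taken since $\bar x$ was last set.
As $\|x-\bar x\|\le2R$,
\[
\tfrac L2\|x-\bar x\|^2\le LR\,N'\sqrt{2\theta/\ell}\le0.15\,\theta N'.
\]

\emph{Resets.}
These lower $\Ly$ as stated in Lemma~\ref{lem:barrier}(iii), and they restore $|s_i-a_i|\le a_i/(10p)$.

Adding these estimates, we have $\Ly+N\theta/4+V/22\le\Phi(x_0)+0.51\,\eps$ at the end of the pass.
At that moment $\|x-\bar x\|\le R$, so \eqref{eq:lin} and \eqref{eq:barrier} give $\Ly\ge\Phi(x)-\eps/100+\frac12\sum_iw_i$.
This proves \eqref{eq:lyap} and $x\in\cQ$.
A new linearization point equals $x$, so the new state is regular.

The bounds on $N$, $V$ and $w_i$ follow from $\Phi(x_0)+\eps-\Phi(x)\le2\Delta$.
The iterate travels at most $N\sqrt{2\theta/\ell}\le1200\Delta/\eps$ in total, and more than $R$ between relinearizations.
\end{proof}

\subsection{Variation of the Hessian}

The matrix $H$ changes only at resets and relinearizations.
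We charge the former to $V$ and show that each of the latter has constant cost.

\begin{lemma}\label{lem:U}
We have $U\le2.5\cdot10^6\,\ell\Delta\eps^{-2}$.
\end{lemma}

\begin{proof}
Put $t_i:=w_i/\eta$.
Then $k_i=160p^2t_i^{1+2/p}/\ell$, and so $k_iG^2/\ell\le t_i^{1+2/p}$.
For any weights and any vectors $g_i$ of norm at most $G$, the inequality $H\succeq\ell I+k_ig_ig_i^\top$ gives $k_i\|g_i\|_{H^{-1}}^2\le\min\{1,t_i^{1+2/p}\}$.
Considering $t_i\le1$ and $t_i\ge1$ separately, and using $p\ge2$, we obtain
\begin{equation}\label{eq:lev}
k_i\|g_i\|_{H^{-1}}^2\le t_i,\qquad k_i\|g_i\|_{H^{-1}}\le13\,p\,t_i/\sqrt\ell.
\end{equation}

Vary one $t_i$ continuously.
By \eqref{eq:dpsi} and \eqref{eq:lev},
\[
\Big|\frac{\partial\Psi}{\partial t_i}\Big|\le\Big(1+\frac2p\Big)\frac{k_i}{t_i}\|g_i\|_{H^{-1}}^2\le2.
\]
Thus all resets together raise $\Psi$ by at most $2V/\eta$.
Raising the weights from zero to their initial values shows, by \eqref{eq:tail}, that $\Psi\le1$ initially.

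A relinearization occurs in a pass with $\tilde Y\le2$, before any reset.
Hence $\sum_i\lambda_i\le3$, and
\[
\sum_iw_i\le\frac{\eps}{2p}\sum_{i\notin\cT}\lambda_i+\frac\eta2\le\frac{2\eps}{p}.
\]
Interpolate linearly between the old and new gradients.
Along this path $\|g_i\|\le G$ and $\|\dot g_i\|\le2LR$.
By \eqref{eq:dpsi} and \eqref{eq:lev},
\[
|\dot\Psi|\le2\sum_ik_i\|g_i\|_{H^{-1}}\|\dot g_i\|_{H^{-1}}\le\frac{52\,pLR}{\ell\eta}\sum_iw_i\le1.
\]
Since $\Psi\ge0$, Lemmas~\ref{lem:update} and~\ref{lem:lyap} give $U/200\le1+88\Delta/\eta+1.2\cdot10^6L\Delta\eps^{-2}$.
The claim follows from $L\le\ell/100$.
\end{proof}

\subsection{Iteration complexity and global convergence}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:smooth} and~\ref{as:graph} hold, and let $0<\eps\le\min\{L,G,\Delta\}$.
Algorithm 1 stops after fewer than
\[
K=O\big((L+G\log n)\,\Delta\,\eps^{-2}\big)
\]
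network sums and $O(L\Delta\eps^{-2})$ function and gradient evaluations per agent.
All agents then hold the same $\eps$-stationary point $x\in\cQ$.
The number of rounds is $O(DK)$ on a spanning tree, and $O(D+\chi^{1/2}K\log(nmK))$ with gossip.
All hidden constants are absolute.
\end{theorem}

\begin{proof}
There are at most $N+1$ passes, and each starts with one sum.
Every other sum is followed by an update or an acceptance.
By Lemma~\ref{lem:inner}, the calls that report \textsc{descent} contain at most $5N+U$ acceptances, and the last call contains at most $3+U$.
By Lemmas~\ref{lem:lyap} and~\ref{lem:U}, the number of sums is at most
\[
6N+3U+4\le8\cdot10^6\,\ell\Delta\eps^{-2}<K.
\]
So the algorithm stops.
Its output is $\eps$-stationary by Lemmas~\ref{lem:inner}(iii) and~\ref{lem:cert}.
Functions are evaluated only at $x_0$ and at relinearizations, which Lemma~\ref{lem:lyap} counts.

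The round counts follow from Lemma~\ref{lem:sum}, with $\xi=10^{-4}/K$ for gossip, once the summands are bounded.
Before each sum, Lemma~\ref{lem:lyap} gives $t_i=w_i/\eta\le K$.
Therefore $\lambda_i=(4p\eps/\ell)\,t_i^{1+1/p}\le K^2$ and $k_iG^2/\ell\le K^2$.
Also $G/\sqrt{\ell\theta}\le K$.
We may thus take $Z=K^4$.
\end{proof}

\begin{theorem}\label{thm:global}
Under the hypotheses of Theorem~\ref{thm:main}, run Algorithm 1 from $x_0$ with accuracies $\eps_j=2^{-j}\eps$ for $j=0,1,\dots$.
Let $x^j$ and $y^j$ be the outputs and their certificates.
\begin{enumerate}[(i)]
\item The sequence $\{x^j\}$ has an accumulation point.
\item For each accumulation point $x^\star$, some subsequence of $(x^j,y^j)$ converges to $(x^\star,y^\star)$, where $y^\star\in\Delta_n$ and $y_i^\star(\Phi(x^\star)-f_i(x^\star))=0$ for all $i$.
\item Every accumulation point is Clarke-stationary.
\end{enumerate}
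The total cost of producing $x^0,\dots,x^j$ obeys the bounds of Theorem~\ref{thm:main} for $\eps_j$.
\end{theorem}

\begin{proof}
The set $\cQ\times\Delta_n$ is compact.
Pass to the limit in $y_i^j(\Phi(x^j)-f_i(x^j))\le\eps_j$ and $\|\sum_iy_i^j\nabla f_i(x^j)\|\le\eps_j$.
The costs are dominated by a geometric series.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{Lower bound}

Let $x_0=0$, and give each agent a set of \emph{known} coordinates, initially empty.
An agent learns the support of each gradient it evaluates.
In each round it also learns the coordinates known to its neighbors.
A method is \emph{zero-respecting} if every query is supported on coordinates known to the querying agent, and the output is supported on coordinates known to some agent.
Messages and local computations are otherwise unrestricted.
APDGT and both methods of this paper belong to this class.

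The proof below adapts the chain of \cite{carmon} and the splitting argument of \cite{arjevani,lu}.
One extra coordinate forces the maximum to behave like an average.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property.
For every connected graph with $n\ge2$ and all $L,\Delta,\eps>0$ with $\eps^2\le cL\Delta$, there is an instance of dimension $\Theta(L\Delta\eps^{-2})$ satisfying Assumption~\ref{as:smooth}, with gap at most $\Delta$ and $G=O(\sqrt{L\Delta})$.
On it, every zero-respecting method needs $\Omega(DL\Delta\eps^{-2})$ rounds, and $\Omega(L\Delta\eps^{-2})$ gradients at some agent, to output an $\eps$-stationary point.
\end{theorem}

\begin{proof}
Let $\sigma(s)=3s^2-2s^3$ on $[0,1]$, extended by $0$ on the left and by $1$ on the right.
Let $\phi(s)=2+\arctan s\in(0,4)$ and $P(z)=\frac12\operatorname{dist}(z,[0,1]^T)^2$.
For $(z,t)\in\R^T\times\R$, with $z_0:=1$, define
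\[
F_+=P(z)+t-\sum_{j\text{ odd}}\sigma(z_{j-1})\phi(z_j),\qquad
F_-=P(z)-t-\sum_{j\text{ even}}\sigma(z_{j-1})\phi(z_j).
\]
The terms of each sum involve disjoint coordinates, so both functions are $c_1$-smooth for an absolute constant $c_1$.
Moreover, $\max F_\pm\ge P(z)+|t|-4T$ everywhere, and $\max F_\pm\le0$ at the origin.

Suppose $z_T=0$, and let $j$ be the first index with $z_j<1$.
Both functions have $\partial_jF_\pm\le0$.
The one containing the $j$-th term has partial derivative at most $\min\{z_j,0\}-\phi'(z_j)\le-1/2$.
Consider a convex combination of $\nabla F_+$ and $\nabla F_-$.
If both weights are at least $1/4$, its $j$-th entry is at most $-1/8$.
Otherwise its $t$-entry exceeds $1/2$ in absolute value.
Its norm is thus at least $1/8$.

Put $\gamma=9c_1\eps/L$, $\beta=9\eps\gamma$ and $T=\lfloor\Delta/(4\beta)\rfloor$, and choose $c$ so that $T\ge2$.
Give two agents at distance $D$ the $L$-smooth functions $\beta F_\pm(\cdot/\gamma)$.
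Give all other agents the constant $-\Delta-2\eps$, which is never within $\eps$ of $\Phi$.
Then $\Phi$ is level-bounded and the gap is at most $\Delta$.
On $\cQ$ we have $\beta P\le2\Delta$, so the gradients have norm at most $9\eps(\sqrt{2P}+O(\sqrt T))=O(\sqrt{L\Delta})$.
No point with $z_T=0$ is $\eps$-stationary, because $9\eps/8>\eps$.

Since $\sigma(0)=\sigma'(0)=0$, a gradient can reveal $z_{j+1}$ only at the agent that holds term $j+1$, and only if that agent already knows $z_j$.
Consecutive terms are held at distance $D$.
Revealing $z_T$ therefore takes $(T-1)D$ rounds and $T$ evaluations by the two agents.
\end{proof}

For fixed $L$, $\Delta$ and $G\gtrsim\sqrt{L\Delta}$, Theorem~\ref{thm:main} is therefore optimal in gradients.
It is optimal in rounds, on every graph, up to the factor $\log n$.

\subsection{A matching bound for small $\eps$}

On a fixed network, the factors $G$ and $\log n$ disappear as $\eps\to0$.
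The method below is a smoothed prox-linear method in which the Jacobian is shared only rarely, in the spirit of lazy Hessians \cite{doikov}.

\begin{theorem}\label{thm:small}
Let Assumptions~\ref{as:smooth}(i) and~\ref{as:graph} hold, and let $\Phi(x_0)-\inf\Phi\le\Delta$.
Suppose $n\le m$ and $0<\eps\le\min\{L/n^3,\Delta\}$.
Then an $\eps$-stationary point can be found with $O(L\Delta\eps^{-2})$ evaluations per agent and $O(DL\Delta\eps^{-2})$ rounds, with absolute constants.
\end{theorem}

\begin{proof}
Let $\rho=\eps/2$ and $\varphi(z)=\max_{y\in\Delta_n}\{\ip yz-\frac\rho2\|y\|^2\}$, the smoothing used in \cite{source}.
This function is convex and $(1/\rho)$-smooth, and it lies between $\max_iz_i-\rho/2$ and $\max_iz_i$.
Its gradient lies in $\Delta_n$ and has entries $(z_i-\mu)_+/\rho$ for some scalar $\mu$.
The gradient is therefore supported on indices with $z_i\ge\max_jz_j-\rho$.

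Let $f$ and $J$ be the vector of values and the Jacobian at $x$.
All agents store the Jacobian $\bar J$ at a point $\bar x$.
They refresh it, using $n$ exact sums, at the start and whenever $\|x-\bar x\|>\sqrt{\rho/(nL)}$.
Hence $E:=J-\bar J$ satisfies $\|E\|_2\le\sqrt{L\rho}$.
In each iteration, one sum shares $f$, and a second gives $J^\top y$ for $y:=\nabla\varphi(f)$.
Each agent then computes
\[
d:=\arg\min_{d}\Big\{\varphi(f+\bar Jd)+\ip{E^\top y}{d}+\tfrac{3L}2\|d\|^2\Big\},\qquad y^+:=\nabla\varphi(f+\bar Jd),
\]
and moves to $x+d$.
The method stops there if $\delta:=L\|d\|^2+\frac\rho4\|y^+-y\|^2\le\eps^2/(36L)$.

The optimality condition for $d$ reads
\begin{equation}\label{eq:opt}
J^\top y^+=-3Ld+E^\top(y^+-y).
\end{equation}
Let $\Phi_\rho:=\varphi(f_1,\dots,f_n)$.
Smoothness of the $f_i$ and of $\varphi$, together with co-coercivity of $\nabla\varphi$, gives
\begin{align*}
\Phi_\rho(x+d)&\le\varphi(f+Jd)+\tfrac L2\|d\|^2\le\varphi(f+\bar Jd)+\ip{y^+}{Ed}+L\|d\|^2,\\
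\Phi_\rho(x)&\ge\varphi(f+\bar Jd)-\ip{y^+}{\bar Jd}+\tfrac\rho2\|y^+-y\|^2.
\end{align*}
Subtracting, and using \eqref{eq:opt} and Young's inequality, we get $\Phi_\rho(x+d)\le\Phi_\rho(x)-\delta$.
The values of $\delta$ thus add up to at most $2\Delta$.
So there are $N\le72L\Delta\eps^{-2}$ non-final iterations, and their total length is at most $\sqrt{2N\Delta/L}\le12\Delta/\eps$.
The refreshes cost $O(n+n^{3/2}L^{1/2}\Delta\eps^{-3/2})=O(L\Delta\eps^{-2})$ sums.
Lemma~\ref{lem:sum}(i) now gives the round count.

At termination, \eqref{eq:opt} gives
\[
\Big\|\sum_iy_i^+\nabla f_i(x+d)\Big\|\le4L\|d\|+\sqrt{L\rho}\,\|y^+-y\|\le6\sqrt{L\delta}\le\eps.
\]
Also $\|d\|\le\eps/(6L)$, so $|f_i(x+d)-(f+\bar Jd)_i|\le\sqrt{L\rho}\,\|d\|+\frac L2\|d\|^2\le\eps/4$.
Every index in the support of $y^+$ therefore satisfies $\Phi(x+d)-f_i(x+d)\le\rho+\eps/2=\eps$.
\end{proof}

For small $\eps$, the instance of Theorem~\ref{thm:lower} has dimension at least $n$.
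The two theorems therefore show that, on every fixed graph and in dimension at least $n$, the worst-case round complexity of zero-respecting methods is $\Theta(DL\Delta\eps^{-2})$ as $\eps\to0$.

\section{Conclusion}\label{sec:concl}

Decentralized finite-max optimization has the same accuracy exponent, $2$, as decentralized finite-sum optimization.
The gradient count $O(L\Delta\eps^{-2})$ is optimal for any number of agents, and the round count is determined up to an absolute constant in the range of Theorem~\ref{thm:small}.

Outside that range, the bound of Theorem~\ref{thm:main} exceeds the lower bound by a factor $1+(G/L)\log n$, and gossip costs a further logarithm.
We have not determined whether these factors are necessary.
It also remains open whether the exponent $2$ can be reached with $O(m)$ memory per agent and only logarithmic dependence on $n$.

\begin{thebibliography}{99}
\bibitem{arjevani} Y. Arjevani and O. Shamir. Communication complexity of distributed convex learning and optimization. \emph{NeurIPS}, 2015.
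\bibitem{bai} H. Bai, J. Sun, Q. Cheng, Y. Wan, and L. Zhang. Group distributionally robust optimization over decentralized networks. arXiv:2610.29261, 2026.
\bibitem{issaid} C. Ben Issaid, A. Elgabli, and M. Bennis. DR-DSGD: A distributionally robust decentralized learning algorithm over graphs. arXiv:2208.13810, 2022.
\bibitem{carmon} Y. Carmon, J. C. Duchi, O. Hinder, and A. Sidford. Lower bounds for finding stationary points I. \emph{Math. Program.}, 184, 2020.
\bibitem{doikov} N. Doikov, E. M. Chayti, and M. Jaggi. Second-order optimization with lazy Hessians. \emph{ICML}, 2023.
\bibitem{drus} D. Drusvyatskiy and C. Paquette. Efficiency of minimizing compositions of convex functions and smooth maps. \emph{Math. Program.}, 178, 2019.
\bibitem{dh} J. Dunagan and N. J. A. Harvey. Iteratively constructing preconditioners via the conjugate gradient method. \emph{STOC}, 2007.
\bibitem{kos} I. Karmarkar, L. O'Carroll, and A. Sidford. Solving matrix games with near-optimal matvec complexity. arXiv:2601.02347, 2026.
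\bibitem{karmarkar} N. Karmarkar. A new polynomial-time algorithm for linear programming. \emph{Combinatorica}, 4, 1984.
\bibitem{lin} T. Lin, C. Jin, and M. I. Jordan. Near-optimal algorithms for minimax optimization. \emph{COLT}, 2020.
\bibitem{lu} Y. Lu and C. De Sa. Optimal complexity in decentralized training. \emph{ICML}, 2021.
\bibitem{source} Z. Luo, L. Wang, and X. Liu. Beyond finite-sum optimization: A primal-dual method for decentralized finite-max optimization. arXiv:2610.26555, 2026.
\bibitem{mohri} M. Mohri, G. Sivek, and A. T. Suresh. Agnostic federated learning. \emph{ICML}, 2019.
\bibitem{scaman} K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, and L. Massouli\'e. Optimal algorithms for smooth and strongly convex distributed optimization in networks. \emph{ICML}, 2017.
\bibitem{srivastava} K. Srivastava, A. Nedi\'c, and D. Stipanovi\'c. Distributed min-max optimization in networks. \emph{Int. Conf. Digital Signal Processing}, 2011.
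\bibitem{theku} K. K. Thekumparampil, P. Jain, P. Netrapalli, and S. Oh. Efficient algorithms for smooth minimax optimization. \emph{NeurIPS}, 2019.
\bibitem{vladu} A. Vladu. Interior point methods with a gradient oracle. arXiv:2304.04550, 2023.
\bibitem{zhang} J. Zhang, P. Xiao, R. Sun, and Z.-Q. Luo. A single-loop smoothed gradient descent-ascent algorithm for nonconvex-concave min-max problems. \emph{NeurIPS}, 2020.
\bibitem{zxs} M. Zhang, Z. Xu, and A. M.-C. So. A single-loop method with optimal leading-order oracle complexity for optimization and game stationarity in nonconvex--concave minimax optimization. arXiv:2609.17973, 2026.
\end{thebibliography}

\end{document}
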